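\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[left=1.1in,right=1.1in,top=1in,bottom=1in]{geometry}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\wlim}{w-lim}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\el}{\mathbb L}
\newcommand{\lzer}{\el^0}
\newcommand{\lone}{\el^1}
\newcommand{\sB}{\mathcal B}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
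\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\Large\sc Convex compactness without positivity:\\ a logarithmic criterion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\bf Abstract.}
\v Zitkovi\'c proved that a closed convex set of non-negative random variables is convexly compact exactly when it is bounded in probability. We find the necessary and sufficient condition for random variables of arbitrary sign and, more generally, for random vectors in any reflexive Banach space. A closed convex set $C$ is convexly compact if and only if $\sup_{f\in C}\EE_\QQ[\,|f|\wedge t\,]=o(\log t)$ under some equivalent probability $\QQ$. An equivalent condition is that $\sup_{f\in C}\EE_\QQ[\Phi(|f|)]<\infty$ for some such $\QQ$ and some increasing concave $\Phi$ with $\int_1^\infty\Phi(t)t^{-2}\,dt=\infty$.

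For an arbitrary Banach space, and indeed for any complete space with a random norm, one has to add weak compactness of the almost surely bounded sections of $C$. We derive a one-sided criterion, a domination principle and existence results in optimization.
\end{quote}

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification:} Primary 46A50; Secondary 46A16, 46E40, 46N10, 60B11.

\medskip
\noindent{\em Keywords:} convex compactness, Koml\'os' theorem, convergence in probability, change of measure, random norm.
}

\section{Introduction}

Many existence proofs in mathematical finance replace a minimizing sequence by convex combinations which converge almost surely. The method rests on the results of \citet{Kom67}, \citet{BukLoz73} and \citet{DelSch94}. \citet{Zit10} isolated the underlying property under the name {\em convex compactness}. His main result (Theorem 3.1 there) says that, for closed convex subsets of $\lzer_+$, this property is equivalent to boundedness in probability.

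Positivity matters in that statement. A bounded convex subset of $\lzer_+$ is bounded in $\lone(\QQ)$ for some $\QQ\sim\PP$ (see \citet{BraSch99}). The closed convex hull of a sequence of independent standard Cauchy variables, on the other hand, is bounded in probability and is not convexly compact. Boundedness in some $\lone(\QQ)$ remains sufficient for signed variables, but it is no longer necessary. Since gains, net trades and strategies are signed and often vector-valued, one would like to know the exact condition.

\medskip

We show that a closed convex set $C$ of random vectors in a reflexive Banach space is convexly compact if and only if
\[
\sup_{f\in C}\EE_\QQ[\,|f|\wedge t\,]=o(\log t),\quad t\to\infty,\qquad\text{for some }\QQ\sim\PP .
\]
No boundedness is assumed in advance. For comparison, the bound $O(1)$ is boundedness in $\lone(\QQ)$, while the theorem of \citet{Nik70} gives the bound $O(\log t)$ for every convex set which is bounded in probability. The criterion is valid in a Banach space precisely when that space is reflexive, and $o(\log t)$ cannot be replaced by any fixed smaller rate. Our main result, Theorem \ref{thm:main}, also covers non-reflexive spaces and, more generally, all complete spaces with a random norm. It includes an integral test of de la Vall\'ee Poussin type, and shows that convex compactness can always be tested on sequences.

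\medskip

Several lines of work are close to ours. \citet{KarZit13}, \citet{Kar14} and \citet{GaoLeuXan19} ask when a change of measure produces $\lone$-convergence or uniform integrability. Their characterizations concern positive or $\lone$-bounded sets. \citet{BerKarSch26} give necessary and sufficient conditions for hereditary laws of large numbers along a subsequence of a given real sequence. In the vector-valued direction, \citet{GuoZhaWanWu17} and \citet{WuZenZha19} characterize convex compactness of $\lzer$-convex sets, which are stable under convex combinations with {\em random} weights. Convexly compact sets of that kind are almost surely bounded, and their theory reduces to weak compactness. Our weights are deterministic, and the main issue is how far from almost sure boundedness the set may be.

The argument for $\lzer_+$ maximizes a bounded strictly concave functional, and the real line carries no bounded strictly concave function. We use instead a selection principle for maps into Hilbert space, which makes the {\em norms} of suitable convex combinations converge. It needs no geometric assumption on the space of values. It is not constructive, and it does not provide equal weights. For necessity, we show that random averages drawn from a set which violates the criterion contain a sequence with no convergent convex combinations.

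Section 2 contains the definitions and the selection principle. The characterization is proved in Section 3, and its consequences are collected in Section 4.

\section{Convex compactness}

\subsection{The notion and its sequential version}

Let $(\Omega,\mathcal F,\PP)$ be a probability space. A {\em random norm} on a real vector space $X$ is a map $|\cdot|:X\to\lzer_+$ such that $|cx|=|c|\,|x|$ for $c\in\R$, $|x+y|\le|x|+|y|$, and $|x|=0$ only for $x=0$. Throughout the paper, $X$ carries a random norm and is complete for the metric
\[
d(x,y)=\EE[1\wedge|x-y|].
\]
The main example is the space $\lzer(E)$ of strongly measurable random vectors in a Banach space $E$, with $|f|(\omega)=\|f(\omega)\|_E$. Others are the complete random normed modules, and the c\`adl\`ag adapted processes on $[0,T]$ with $|x|=\sup_t|x_t|$.

A set $C\subseteq X$ is {\em bounded} if $\sup_{x\in C}\PP[|x|>t]\to0$ as $t\to\infty$. We say that $x_n\to x$ a.s.\ if $|x_n-x|\to0$ a.s. A sequence with $y_n\in\conv\{x_m:m\ge n\}$ is a sequence of {\em forward convex combinations} of $\{x_n\}$. Passing to forward convex combinations preserves a.s.\ convergence. None of these notions, nor the topology of $X$, changes when $\PP$ is replaced by an equivalent probability $\QQ\sim\PP$.

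\begin{definition}
Let $C\subseteq X$ be convex.
\begin{enumerate}
\item $C$ is {\em convexly compact} \citep{Zit10} if every family of closed convex subsets of $C$ with the finite-intersection property has a common point.
\item $C$ is {\em sequentially convexly compact} if every sequence in $C$ has forward convex combinations which converge a.s.\ to a point of $C$.
\end{enumerate}
\end{definition}

For $\QQ\sim\PP$, the set $\lone(\QQ;X)=\{x\in X:\EE_\QQ[|x|]<\infty\}$ is a Banach space, by Fatou's lemma. Let $C$ be closed and convex, and define its {\em sections}
\[
C_r=\{x\in C:|x|\le r\},\qquad r\in\lzer_+ .
\]
We say that $C$ has {\em weakly compact sections} if $C_r$ is weakly compact in $\lone(\QQ;X)$ whenever $\QQ\sim\PP$ and $\EE_\QQ[r]<\infty$. For $X=\lzer(E)$ this is a classical property; see \citet{DieRueSch93}.

\begin{lemma}\label{lem:basic}
Let $C\subseteq X$ be closed and convex.
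\begin{enumerate}
\item If $C$ is convexly compact, then it is sequentially convexly compact.
\item If $C$ is sequentially convexly compact, then it has weakly compact sections.
\item If $C$ has weakly compact sections, then each $C_r$ is convexly compact.
\item If $X=\lzer(E)$ with $E$ reflexive, then $C$ has weakly compact sections.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., take $y\in\bigcap_n\overline{\conv}\{x_m:m\ge n\}$ and choose $y_n\in\conv\{x_m:m\ge n\}$ with $d(y_n,y)\le2^{-n}$.

If $\EE_\QQ[r]<\infty$, then $C_r$ is closed in both $X$ and $\lone(\QQ;X)$, and the two topologies agree on it by dominated convergence. Every $r\in\lzer_+$ admits such a $\QQ$, and closed convex sets in a Banach space are weakly closed. This gives 3. Statement 2.\ follows from \v Smulian's theorem \citep[V.6.2]{DunSch58}: a bounded closed convex set in a Banach space is weakly compact if each decreasing sequence of its non-empty closed convex subsets has a common point.

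For 4., put $d\mu=(1+r)\,d\QQ$. The set $\{f:|f|\le1\}$ is weakly compact in the reflexive space $\el^2(\mu;E)$. Multiplication by $r$ is a bounded operator from this space into $\lone(\QQ;X)$. Hence $\{f:|f|\le r\}$ is weakly compact, and so is its closed convex subset $C_r$.
\end{proof}

\subsection{A selection principle}

The next result involves no topology on the underlying vector space. Iterated limits of sums are familiar from the theory of types of \citet{KriMau81}. Step 2 of the proof is a Hilbert-space version of the concentration argument of \citet{KalRan08}. One such averaging locates a point only up to a small error, and the transfinite construction serves to remove that error.

\begin{proposition}\label{pro:select}
Let $C$ be a convex subset of a vector space $V$, and let $H$ be a Hilbert space. Suppose that $G:V\to H$ has bounded range and that $q:V\to[0,1]$ satisfies
\begin{equation}\label{equ:lip}
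\|G(x+sy)-G(x)\|^2\le q(y),\qquad x,y\in V,\ s\in[0,1].
\end{equation}
Suppose also that for each $k\in\N$ there are finitely many weights $a^k_i\ge0$, with $\sum_i a^k_i=1$, such that
\begin{equation}\label{equ:weights}
\sum_i q(a^k_i x)\le4^{-k},\qquad x\in C.
\end{equation}
Then $\bigcap_{F\in\sB}\overline{G(F)}\ne\emptyset$ for every filter base $\sB$ of convex subsets of $C$, where the closures are taken in norm.
\end{proposition}

\begin{proof}
{\em Step 1: adjoining ideal points.}
Let $\kappa$ be a cardinal larger than the cardinality of $H\times\R$. Consider the pairs $\gamma=(\alpha,k)$, where $1\le\alpha<\kappa$ is an ordinal and $k\in\N$. They are well ordered lexicographically, and we call $\alpha$ the {\em level} of $\gamma$. Adjoin to $V$ new linearly independent vectors $e_\gamma$. Let $\hat V$ be the resulting space, and put $V_\gamma=V\oplus\Span\{e_{\gamma'}:\gamma'<\gamma\}$.

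Let $\sU_1$ be an ultrafilter on $C$ which contains $\sB$. For $\alpha\ge2$, let $\sU_\alpha$ be an ultrafilter on $\{e_{\beta,l}:1\le\beta<\alpha,\ l\in\N\}$ which contains all the sets
\begin{equation}\label{equ:tails}
\{e_{\beta,l}:\beta_0\le\beta<\alpha,\ l\ge l_0\},\qquad 1\le\beta_0<\alpha,\ l_0\in\N .
\end{equation}
For $\gamma=(\alpha,k)$, write $a_1,\dots,a_N$ for the weights $a_i^k$. Let $\sW_\gamma$ be the ultrafilter on $V_\gamma$ for which
\[
\lim_{w\to\sW_\gamma}\Theta(w)=\lim_{u_1\to\sU_\alpha}\cdots\lim_{u_N\to\sU_\alpha}\Theta\Big(\sum_{i=1}^N a_iu_i\Big)
\]
for all bounded real functions $\Theta$. We extend $G$ and $q$ to $\hat V$ by recursion on $\gamma$. For $x\in V_\gamma$ and $s\in\R$, set
\[
G(x+se_\gamma)=\wlim_{w\to\sW_\gamma}G(x+sw),\qquad
q(x+se_\gamma)=\lim_{w\to\sW_\gamma}q(x+sw).
\]
The weak limits exist because all values of $G$ stay in one closed ball of $H$.

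The norm of $H$ is weakly lower semicontinuous. Substituting $w$ for $e_\gamma$ in both $x$ and $y$, we see by induction that \eqref{equ:lip} holds on $\hat V$. In the same way, \eqref{equ:weights} holds on the convex hull of $C$ and all the $e_\gamma$, because $\sW_\gamma$ is carried by $\conv(C\cup\{e_{\gamma'}:\gamma'<\gamma\})$.

\smallskip
{\em Step 2: concentration.}
We claim that, for $\gamma=(\alpha,k)$, $x\in V_\gamma$ and $s\in[0,1]$,
\begin{equation}\label{equ:conc}
\lim_{w\to\sW_\gamma}\|G(x+sw)-G(x+se_\gamma)\|\le2^{-k}.
\end{equation}
For $u_1,\dots,u_N\in V_\gamma$, put
\[
M_N=G\Big(x+s\sum_i a_iu_i\Big),\qquad
M_{j-1}(u_1,\dots,u_{j-1})=\wlim_{u_j\to\sU_\alpha}M_j(u_1,\dots,u_j).
\]
Then $M_0=G(x+se_\gamma)$. For every $h\in H$ which does not depend on $u_j$,
\[
\lim_{u_j\to\sU_\alpha}\|M_j-h\|^2=\|M_{j-1}-h\|^2+\lim_{u_j\to\sU_\alpha}\|M_j-M_{j-1}\|^2 .
\]
The choice $h=M_j(u_1,\dots,u_{j-1},0)$ and \eqref{equ:lip} show that the last term is at most $\lim_{u\to\sU_\alpha}q(a_ju)$. Now take $h=M_0$, successively for $j=N,\dots,1$. The square of the left-hand side of \eqref{equ:conc} is then bounded by $\lim_{u\to\sU_\alpha}\sum_jq(a_ju)\le4^{-k}$.

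\smallskip
{\em Step 3: descent.}
For $1\le\alpha<\kappa$, let $\Sigma_\alpha$ be the convex hull of the vectors $e_\gamma$ of level at least $\alpha$. For $x\in\Sigma_1$, let $\cost(x)$ be the sum of $2^{-l}$ over the indices $(\beta,l)$ at which $x$ has a non-zero coefficient. We claim that the following hold for each $\eta>0$.
\begin{itemize}
\item[(a)] For $x\in\Sigma_{\alpha+1}$ there is $x'\in\Sigma_\alpha$ with $\cost(x')\le\eta$ and $\|G(x')-G(x)\|\le\cost(x)+\eta$.
\item[(b)] For $x\in\Sigma_1$ and $F\in\sB$ there is $x'\in F$ with $\|G(x')-G(x)\|\le\cost(x)+\eta$.
\end{itemize}
To prove (a), put $\eta_m=2^{-m-1}\eta$ and modify $x$ in stages $m=1,2,\dots$. At stage $m$, let $\gamma=(\beta,k)$ be the largest index present in the current vector. Stop if $\beta=\alpha$. Otherwise, replace $e_\gamma$ by a combination $\sum_i a^k_iu_i$. By \eqref{equ:tails} and \eqref{equ:conc}, we can choose the $u_i$ among the new basis vectors with levels in $[\alpha,\beta)$, so that $\sum_i\cost(u_i)\le\eta_m$ and the value of $G$ moves by at most $2^{-k}+\eta_m$.

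The largest index strictly decreases. So the procedure stops after finitely many stages, and no index is removed twice. Each removed index was either present in $x$ or introduced at an earlier stage. The total displacement is therefore at most $\cost(x)+2\sum_m\eta_m\le\cost(x)+\eta$. All indices of the final vector have level $\alpha$, so they were introduced along the way, and its cost is at most $\eta$.

For (b), use the same procedure with $\alpha=1$, but do not stop at level $1$. When the largest index has level $1$, choose the $u_i$ in $F\in\sU_1$. Continue until no $e_\gamma$ is left. The final vector lies in $F$ by convexity.

\smallskip
{\em Step 4: stabilization.}
Let $Z_\alpha$ be the closure of $\{(G(x),\cost(x)):x\in\Sigma_\alpha\}$ in $H\times\R$. These sets are non-empty and decrease with $\alpha$. By the choice of $\kappa$, there is $\alpha$ with $Z_\alpha=Z_{\alpha+1}$. By (a), for each $(h,c)\in Z_\alpha$ and $\eta>0$ there is $(h',c')\in Z_\alpha$ with
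\[
c'\le\eta\quad\text{and}\quad\|h'-h\|\le c+3\eta .
\]
Iterating with $\eta=2^{-n}$, we obtain a Cauchy sequence. Its limit has the form $(h,0)$ and lies in $Z_\alpha\subseteq Z_1$. By (b), $h\in\overline{G(F)}$ for every $F\in\sB$.
\end{proof}

\section{Spaces of random vectors}

\subsection{The characterization}

We call $\Phi:[0,\infty)\to[0,\infty)$ {\em admissible} if it is continuous, concave and non-decreasing, $\Phi(0)=0$, and
\[
\int_1^\infty\frac{\Phi(t)}{t^2}\,dt=\infty .
\]
Such functions are unbounded. They may grow like $t$, like $t/\log t$, or like $t/(\log t\,\log\log t)$.

\begin{theorem}\label{thm:main}
For a non-empty closed convex set $C\subseteq X$, the following are equivalent.
\begin{enumerate}
\item $C$ is convexly compact.
\item $C$ is sequentially convexly compact.
\item $C$ has weakly compact sections, and
\begin{equation}\label{equ:log}
\lim_{t\to\infty}\frac1{\log t}\,\sup_{x\in C}\EE_\QQ[\,|x|\wedge t\,]=0\quad\text{for some }\QQ\sim\PP .
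\end{equation}
\item $C$ has weakly compact sections, and
\begin{equation}\label{equ:phi}
\sup_{x\in C}\EE_\QQ[\Phi(|x|)]<\infty\quad\text{for some $\QQ\sim\PP$ and some admissible $\Phi$.}
\end{equation}
\end{enumerate}
If $X=\lzer(E)$ with $E$ reflexive, and in particular if $X=\lzer$, the condition on sections can be omitted from 3.\ and 4.
\end{theorem}

Lemma \ref{lem:basic} gives the implication $1\Rightarrow2$ and the last sentence. The next two subsections prove $3\Rightarrow4\Rightarrow1$ and $2\Rightarrow3$.

\subsection{Sufficiency}

\begin{lemma}\label{lem:weights}
Let $\Phi$ be admissible and $\eps>0$. There are $a_1,\dots,a_N\ge0$ with $\sum_ia_i=1$ and
\[
\sum_{i=1}^N 1\wedge(a_ir)^2\le2\eps\,\Phi(r),\qquad r\ge0 .
\]
\end{lemma}

\begin{proof}
Put $t_i=\min\{t:\eps\Phi(t)\ge i\}$ for $i\in\N$. Exactly $\lfloor\eps\Phi(t)\rfloor$ of these points lie in $(0,t]$. Hence $\sum_i1/t_i=\int_0^\infty\lfloor\eps\Phi(t)\rfloor t^{-2}\,dt=\infty$, and we can choose finitely many $a_i\in[0,1/t_i]$ with sum $1$. For $t\ge r>0$, concavity gives $\Phi(t)\le t\Phi(r)/r$. Therefore
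\[
\sum_i1\wedge\frac{r^2}{t_i^2}
=\sum_i\int_r^\infty\ind_{\{t_i\le t\}}\frac{2r^2}{t^3}\,dt
\le\eps\int_r^\infty\Phi(t)\frac{2r^2}{t^3}\,dt\le2\eps\,\Phi(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of $3\Rightarrow4$]
Choose $t_j\ge\exp(2^j)$ with $\sup_{x\in C}\EE_\QQ[|x|\wedge t_j]\le2^{-j}\log t_j$, and put
\[
\Phi(r)=\sum_{j\ge1}\frac{r\wedge t_j}{\log t_j}.
\]
Then $\EE_\QQ[\Phi(|x|)]\le1$ on $C$. The function $\Phi$ is admissible, since $\int_1^\infty(r\wedge t_j)r^{-2}\,dr=1+\log t_j$.
\end{proof}

\begin{proof}[Proof of $4\Rightarrow1$]
Take a family of closed convex subsets of $C$ with the finite-intersection property, and let $\sB$ consist of its finite intersections. We apply Proposition \ref{pro:select} with
\[
V=X,\qquad H=\el^2(\QQ),\qquad G(x)=1-e^{-|x|},\qquad q(y)=\EE_\QQ[1\wedge|y|^2].
\]
The triangle inequality gives \eqref{equ:lip}. Lemma \ref{lem:weights} and \eqref{equ:phi} give \eqref{equ:weights}. We obtain $h\in\bigcap_{F\in\sB}\overline{G(F)}$, and we set $r=-\log(1-h)$, a random variable with values in $[0,\infty]$.

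Fix $F\in\sB$. It contains a sequence with $|x_n|\to r$ a.s. By \eqref{equ:phi} and Fatou's lemma, $r<\infty$ a.s. Hence $r'=\sup_n|x_n|$ belongs to $\lzer_+$. By Lemma \ref{lem:basic}, $C_{r'}$ is sequentially convexly compact. So some forward convex combinations of $\{x_n\}$ converge a.s.\ to a point $x$. This point lies in $F$ and satisfies $|x|\le r$.

The random variable $r$ does not depend on $F$. Thus the sets $F\cap C_r$, $F\in\sB$, form a filter base of closed convex subsets of the convexly compact set $C_r$. They have a common point.
\end{proof}

\subsection{Necessity}

We first show that boundedness is automatic. Without positivity, large terms of a convex combination may cancel, and we get around this by varying signs.

\begin{lemma}\label{lem:bounded}
A symmetric, convex and sequentially convexly compact set $K\subseteq X$ is closed and bounded.
\end{lemma}

\begin{proof}
A convergent sequence has an a.s.\ convergent subsequence, whose forward convex combinations have the same limit. So $K$ is closed.

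Suppose that $K$ is unbounded. Then there are $\delta>0$ and $y_n\in2^{-n}K$ with $\PP[|y_n|\ge n]\ge\delta$ for all $n$. For $\theta\in\{-1,1\}^\N$, put $s_n(\theta)=\sum_{k\le n}\theta_ky_k\in K$. The closed linear span $X_0$ of the $y_n$ is a Polish space, and
\[
\Gamma=\big\{(\theta,z):z\in\overline{\conv}\{s_n(\theta):n\ge N\}\text{ for all }N\big\}
\]
is a $G_\delta$ subset of $\{-1,1\}^\N\times X_0$. By assumption, every $\theta$ has some $z$ with $(\theta,z)\in\Gamma$.

Let $(\theta,z),(\theta',z')\in\Gamma$, where $\theta$ and $\theta'$ differ exactly at the coordinate $n$. We have $z\in s_N(\theta)+2^{-N}K$ for all $N$, and likewise for $z'$. Hence $w=z-z'-2\theta_ny_n$ lies in $2^{1-N}K$ for all $N\ge n$. So $K$ contains the sequence $\{mw\}_{m\in\N}$, which has convergent forward convex combinations only if $w=0$. We conclude that
\begin{equation}\label{equ:flip}
2|y_n|\le|z|+|z'|.
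\end{equation}

For $R\in\N$, let $B_R$ be the set of those $\theta$ for which some $(\theta,z)\in\Gamma$ satisfies $\PP[|z|\ge R]<\delta/2$. These sets are analytic, hence universally measurable \citep[Theorem 21.10]{Kec95}, and they increase to $\{-1,1\}^\N$. Choose $R$ so that $B_R$ has coin-tossing measure greater than $1/2$, and take $n\ge R$. Then $B_R$ meets its image under the change of the $n$-th sign. By \eqref{equ:flip}, $\PP[|y_n|\ge R]<\delta$, a contradiction.
\end{proof}

We need two changes of measure. The first is a form of the theorem of \citet{Nik70}; we include the standard proof because our setting is slightly different. The second is in the spirit of \citet{KarZit13}.

\begin{lemma}\label{lem:nik}
If $K\subseteq X$ is symmetric, convex and bounded, there are $M\ge1$ and $\QQ\sim\PP$, with bounded density, such that $\QQ[|x|>t]\le M/t$ for all $x\in K$ and $t>0$.
\end{lemma}

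\begin{proof}
Given $m\in\N$, choose $R_m\ge1$ with $\PP[|x|>R_m]\le2^{-m-1}$ on $K$. Take finitely many $x_j\in K$ and $c_j\ge0$ with $\sum_jc_j\le1$. At almost every $\omega$, at least half of the choices of signs satisfy $|\sum_j\pm c_jx_j|\ge\max_jc_j|x_j|$. Hence
\[
\PP\big[\max\nolimits_jc_j|x_j|>R_m\big]\le2^{-m}.
\]
Take a maximal family of disjoint non-null events $B_j$ for which there are $x_j\in K$ with $\PP[B_j]\,|x_j|>R_m$ on $B_j$. By the last display, the complement $A_m$ of their union has probability at least $1-2^{-m}$. By maximality, $t\,\PP[A_m\cap\{|x|>t\}]\le R_m$ for all $x\in K$ and $t>0$. Let the density of $\QQ$ be proportional to $\sum_m2^{-m}R_m^{-1}\ind_{A_m}$.
\end{proof}

\begin{lemma}\label{lem:switch}
Let $D_1\supseteq D_2\supseteq\cdots$ be non-empty convex subsets of $\el^\infty_+$, with $D_1$ bounded in $\lone(\PP)$. If $\sup_{\sigma\in D_n}\EE[1\wedge\sigma]\to0$, then $\sup_{\sigma\in D_n}\EE_\QQ[\sigma]\to0$ for some $\QQ\sim\PP$.
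\end{lemma}

\begin{proof}
The set $W=\{w\in\el^\infty:0\le w\le1\}$ is weak-* compact. The minimax theorem of \citet{Sio58} gives
\[
\min_{w\in W}\sup_{\sigma\in D_n}\EE[w\sigma+1-w]=\sup_{\sigma\in D_n}\EE[1\wedge\sigma].
\]
So there are $n_j\in\N$ and $w_j\in W$ with $\EE[1-w_j]\le2^{-j}$ and $\EE[w_j\sigma]\le2^{-j}$ on $D_{n_j}$. The random variable $w=\sum_{m\ge1}2^{-m}\inf_{j\ge m}w_j$ is a.s.\ positive, and $w\le w_j+2^{-j}$ for each $j$. Therefore $\sup_{\sigma\in D_{n_j}}\EE[w\sigma]\to0$. Let the density of $\QQ$ be proportional to $w$.
\end{proof}

The next proposition is the core of the necessity proof. Its last step follows the familiar construction of $\ell^1$-sequences from $\ell^1$-types (see \citet{Mau83}), with a bounded functional in place of a norm.

\begin{proposition}\label{pro:core}
Let $K\subseteq X$ be non-empty, symmetric, convex and sequentially convexly compact, and suppose that, for some $M\ge1$,
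\begin{equation}\label{equ:weak}
\PP[|x|>t]\le M/t,\qquad x\in K,\ t>0 .
\end{equation}
Put $h_k(x)=2^k\ind_{\{|x|>2^k\}}$ and
\[
D_n=\conv\Big\{\frac1L\sum_{k=1}^Lh_k(x):x\in K,\ L\ge n\Big\}.
\]
Then $\sup_{\sigma\in D_n}\EE[1\wedge\sigma]\to0$.
\end{proposition}

\begin{proof}
Suppose not. Then there is $\delta\in(0,1)$ such that each $D_n$ contains an element $\sigma$ with $\PP[\sigma\ge2\delta]\ge2\delta$.

\smallskip
{\em Step 1: a random sum with jumps on many scales.}
Fix $J,m\in\N$. We construct weights $a_1,\dots,a_N\in(0,2^{-m}]$ with $\sum_ia_i\le2$, independent symmetric $K$-valued random elements $\xi_1,\dots,\xi_N$ on an auxiliary finite probability space $(\Omega',\PP')$, and an event $A\subseteq\Omega$ with $\PP[A]\ge\delta$. They will have the property that
\begin{equation}\label{equ:nu}
\nu(u):=\sum_{i=1}^N\PP'[a_i|\xi_i|>u]\ge\frac{\delta}{2u}\quad\text{on $A$, for }1\le u\le2^J .
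\end{equation}
Here and below, $\PP'$ and $\EE'$ are computed with $\omega\in\Omega$ fixed, so $\nu(u)$ is a random variable on $\Omega$.

Take $\sigma=\sum_jp_jL_j^{-1}\sum_{k=1}^{L_j}h_k(x_j)\in D_n$ as above. Let $\pi$ be the probability on $K\times\N$ which gives mass $p_j/L_j$ to $(x_j,k)$, for each $j$ and each $k$ with $m<k\le m+L_j$. Put
\[
\sigma_l=\int h_{k+l}(x)\,\pi(dx,dk),\qquad 0\le l\le J .
\]
Since $\EE[h_k(x)]\le M$, we have $\EE[|\sigma_l-\sigma|]\le2M(m+J)/n$. For $n$ large enough, the event $A=\{\min_{0\le l\le J}\sigma_l\ge\delta\}$ therefore has probability at least $\delta$.

Let $\pi_k=\pi(K\times\{k\})$. For each $k$ with $\pi_k>0$, take $\lceil2^k\pi_k\rceil$ indices $i$ and give them the weight $a_i=2^{-k}$. For these $i$, let $\xi_i$ be a sample from the conditional law $\pi(\cdot\,|\,k)$, multiplied by a random sign. All samples and signs are independent. Then $\sum_ia_i\le1+\sum_{k>m}2^{-k}\le2$ and $\nu(2^l)\ge2^{-l}\sigma_l$. Since $\nu$ is non-increasing, \eqref{equ:nu} follows. By \eqref{equ:weak}, we also have
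\begin{equation}\label{equ:nu-up}
\EE[\nu(u)]\le2M/u,\qquad u>0 .
\end{equation}
We write $g_i=\sum_{j\le i}a_j\xi_j$ and $g=g_N$. These take values in $2K$.

\smallskip
{\em Step 2: a bounded functional which grows on average.}
Define $R$ and $\Lambda$, independently of $J$ and $m$, by
\[
R=\frac{20M}{\delta},\qquad\frac{\delta^2}{16}\log\frac{\Lambda}{8R}=2M+1 .
\]
Put $\psi(r)=\int_0^r(1-u/\Lambda)^+du$ and $\Psi(x)=\EE[\psi(|x|)]$. We claim that
\begin{equation}\label{equ:gain}
\EE'[\Psi(z+cg)]\ge\Psi(z)+|c|,\qquad z\in2K,\quad 2^{-J}\Lambda\le|c|\le1 .
\end{equation}

For $x,y\in X$, let $\Delta(x,y)=\frac12\psi(|x+y|)+\frac12\psi(|x-y|)-\psi(|x|)$. The derivative $\psi'$ is non-negative and $\Lambda^{-1}$-Lipschitz, and $|x+y|+|x-y|\ge2|x|$. Taylor's formula at $|x|$ thus gives $\Delta(x,y)\ge-|y|^2/(2\Lambda)$. Also $\Delta(x,y)\ge-\Lambda/2$, since $0\le\psi\le\Lambda/2$. Finally, $\psi$ is $1$-Lipschitz and $\psi(r)\ge(r\wedge\Lambda)/2$, so $\Delta(x,y)\ge\frac12(|y|\wedge\Lambda)-2|x|$. Together, these bounds give
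\begin{equation}\label{equ:delta}
\Delta(x,y)\ge\frac12\big(|y|\wedge\Lambda-4|x|\big)^+-\frac{(|y|\wedge\Lambda)^2}{2\Lambda}.
\end{equation}

By symmetry, we may assume $c>0$ in \eqref{equ:gain}. Put $z_i=z+cg_i$ and
\[
B=\big\{|z|\le R\big\}\cap\big\{\PP'[|g|>R]\le\tfrac14\big\}\subseteq\Omega .
\]
By \eqref{equ:weak} and Markov's inequality, $\PP[B^c]\le2M/R+8M/R=\delta/2$. Hence $\PP[A\cap B]\ge\delta/2$. The element $g_i$ is the midpoint of $g$ and $2g_i-g$, which have the same law under $\PP'$. On $B$ we therefore have $\PP'[|g_i|>R]\le\frac12$, and so $\PP'[|z_i|\le2R]\ge\frac12$ for all $i$.

Each $\xi_i$ is symmetric and independent of $z_{i-1}$. By \eqref{equ:delta},
\begin{align*}
\EE'[\psi(|z+cg|)]-\psi(|z|)&=\sum_{i=1}^N\EE'[\Delta(z_{i-1},ca_i\xi_i)]\\
&\ge\frac14\,\ind_B\int_{8R}^\Lambda\nu(u/c)\,du-\frac1\Lambda\int_0^\Lambda u\,\nu(u/c)\,du .
\end{align*}
In the first integral, $1\le u/c\le2^J$. We take expectations under $\PP$ and use \eqref{equ:nu} and \eqref{equ:nu-up}. The result is at least
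\[
\frac14\cdot\frac\delta2\cdot\frac{\delta c}2\,\log\frac\Lambda{8R}-2Mc=c,
\]
which proves \eqref{equ:gain}.

\smallskip
{\em Step 3: removing the auxiliary randomness.}
For $x\in X$, $y\in K$ and $a\in\R$, \eqref{equ:weak} gives
\begin{equation}\label{equ:holder}
|\Psi(x+ay)-\Psi(x)|\le\EE[|ay|\wedge\Lambda]\le\int_0^\Lambda\Big(\frac{M|a|}u\Big)^{3/4}du=b\,|a|^{3/4},
\end{equation}
where $b=4M^{3/4}\Lambda^{1/4}$. We use the Efron--Stein inequality \citep[Theorem 3.1]{BouLugMas13}: if $S$ is a function of independent variables and $S_i$ does not depend on the $i$-th one, then $\Var S\le\sum_i\EE[(S-S_i)^2]$. Omitting one summand of $g$ at a time, we obtain for $|c|\le1$
\begin{equation}\label{equ:var}
\Var_{\PP'}\Psi(z+cg)\le b^2\sum_ia_i^{3/2}\le2b^2\,2^{-m/2}.
\end{equation}

We deduce that for each compact $Y\subseteq2K$ and each $\eta>0$ there is $v\in2K$ with
\begin{equation}\label{equ:octa}
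\Psi(z+cv)\ge\Psi(z)+|c|-\eta,\qquad z\in Y,\ |c|\le1 .
\end{equation}
Indeed, $\Psi$ is uniformly continuous on $X$. Together with \eqref{equ:holder}, this shows that the functions $(z,c)\mapsto\Psi(z+cv)-\Psi(z)-|c|$, $v\in2K$, are uniformly equicontinuous. It is therefore enough to obtain \eqref{equ:octa}, with $\eta/2$ in place of $\eta$, on a suitable finite set of pairs $(z,c)$ with $c\ne0$. Choose $J$ so that \eqref{equ:gain} applies to all of these pairs, and then take $m$ large. By \eqref{equ:var} and Chebyshev's inequality, some value $v$ of $g$ satisfies all the required inequalities.

\smallskip
{\em Step 4: the contradiction.}
Choose $v_1,v_2,\dots\in2K$ successively from \eqref{equ:octa}. At stage $n$, take $\eta=2^{-n-1}$ and $Y=\conv\{0,\pm v_1,\dots,\pm v_{n-1}\}$. Then
\[
\Psi\Big(\sum_nc_nv_n\Big)\ge\frac12\quad\text{for all finitely supported $c$ with }\sum_n|c_n|=1 .
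\]
Any sequence of forward convex combinations of $\{v_n\}$ has terms $y,y'$, arbitrarily far out, which involve disjoint sets of indices. For these, $\Psi((y-y')/2)\ge\frac12$. So no such sequence converges, although $2K$ is sequentially convexly compact.
\end{proof}

\begin{proof}[Proof of $2\Rightarrow3$]
The sections of $C$ are weakly compact by Lemma \ref{lem:basic}. The set $K=C-C$ is symmetric and convex. It is also sequentially convexly compact: given $x_n-x_n'\in K$, pass to forward convex combinations twice, first for $\{x_n\}$ and then for the resulting combinations of $\{x'_n\}$.

By Lemmas \ref{lem:bounded} and \ref{lem:nik}, we may assume after a change of measure that \eqref{equ:weak} holds. Proposition \ref{pro:core} and Lemma \ref{lem:switch} give $\QQ\sim\PP$ with $\sup_{\sigma\in D_n}\EE_\QQ[\sigma]\to0$. Since
\[
|x|\wedge2^L\le2+\sum_{k=1}^Lh_k(x),
\]
the set $K$ satisfies \eqref{equ:log}. Now fix $x_0\in C$. For $x\in C$ we have $|x|\wedge t\le(|x-x_0|\wedge t)+|x_0|$. So $C$ satisfies \eqref{equ:log} under the probability whose density with respect to $\QQ$ is proportional to $(1+|x_0|)^{-1}$. This completes the proof of Theorem \ref{thm:main}.
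\end{proof}

\subsection{Sharpness}

\begin{example}[{\bf The logarithm and the integral test}]
The following sets are of a classical type; compare \citet{Pry73} and \citet{GaoLeuXan19}. Let $Z_1,Z_2,\dots$ be independent standard Cauchy variables. The sum $\sum_nc_nZ_n$ has the law of $\|c\|_{\ell^1}Z_1$. So $c\mapsto\sum_nc_nZ_n$ is an isomorphism of $\ell^1$ onto a closed subspace of $\lzer$. For $1\ge\lambda_1\ge\lambda_2\ge\dots>0$, the set
\[
C^\lambda=\Big\{\sum_nc_n\lambda_nZ_n:\|c\|_{\ell^1}\le1\Big\}
\]
is closed, convex and bounded.

If $\lambda_n=1$ for all $n$, then $C^\lambda$ is a copy of the unit ball of $\ell^1$, which is not convexly compact. Yet $\sup_{f\in C^\lambda}\EE[|f|\wedge t]\sim\frac2\pi\log t$. Moreover, $\sup_{f\in C^\lambda}\EE[\Phi(|f|)]<\infty$ for every non-decreasing $\Phi\ge0$ with $\int_1^\infty\Phi(t)t^{-2}dt<\infty$. Thus $o(\log t)$ cannot be relaxed to $O(\log t)$, and no function $\Phi$ with a convergent integral can be allowed in \eqref{equ:phi}.

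If $\lambda_n\to0$, then $C^\lambda$ is compact. By Chebyshev's inequality, $(n\log n)^{-1}\sum_{i\le n}(|Z_i|\wedge n)\to2/\pi$ in probability. Fatou's lemma gives, for every $\QQ\sim\PP$,
\[
\liminf_{n\to\infty}\frac1{\lambda_n\log n}\,\sup_{f\in C^\lambda}\EE_\QQ[|f|\wedge n]\ge\frac2\pi .
\]
Since $\lambda_n$ may tend to $0$ arbitrarily slowly, no fixed rate of smaller order than $\log t$ is necessary, even for compact sets.
\end{example}

\begin{example}[{\bf Reflexivity}]
The constants with values in the closed unit ball of a Banach space $E$ form a closed convex subset of $\lzer(E)$ which satisfies \eqref{equ:log}. By \v Smulian's theorem, it is convexly compact only if $E$ is reflexive. Hence \eqref{equ:log} alone characterizes convex compactness in $\lzer(E)$ if and only if $E$ is reflexive.
\end{example}

\section{Applications}

\subsection{A one-sided criterion}

For real random variables it is enough to control one tail. When $C\subseteq\lzer_+$, condition \eqref{equ:minus} below is void, and we recover Theorem 3.1 of \citet{Zit10}.

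\begin{theorem}
A non-empty closed convex set $C\subseteq\lzer$ is convexly compact if and only if it is bounded in probability and
\begin{equation}\label{equ:minus}
\sup_{f\in C}\EE_\QQ[f^-\wedge t]=o(\log t)\quad\text{for some }\QQ\sim\PP .
\end{equation}
\end{theorem}

\begin{proof}
$\Rightarrow$ By Theorem \ref{thm:main}, \eqref{equ:log} and \eqref{equ:phi} hold. The first implies \eqref{equ:minus}, and the second implies boundedness.

$\Leftarrow$ Apply Lemma \ref{lem:nik} to the bounded set $\conv(C\cup-C)$, with $\QQ$ as the reference measure. The new density is bounded, so we may assume that both \eqref{equ:minus} and $\PP[|f|>t]\le M/t$, $f\in C$, hold under $\PP$. Put $f^{[t]}=(-t)\vee(f\wedge t)$. We first show that
\[
T=\conv\{f^{[t]}:f\in C,\ t>0\}
\]
is bounded in probability.

Take a convex combination $\tau=\sum_jp_jf_j^{[t_j]}$ and $\eps>0$. On an auxiliary space, let $N_j$ be independent Poisson variables with means $\eps p_jt_j$. Then $b_j=N_j/(\eps t_j)$ has mean $p_j$ and variance $p_j/(\eps t_j)$. On the product space we have three estimates.
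\begin{itemize}
\item $\sum_jb_j\le1/\eps$, outside an event of probability at most $\eps$.
\item $\sum_jb_jf_j=\sum_jb_jf_j^{[t_j]}$, outside an event of probability at most $\sum_j\eps p_jt_j\cdot M/t_j=M\eps$.
\item $|\sum_jb_jf_j^{[t_j]}-\tau|\le1/\eps$, outside an event of probability at most $2M\eps$. Indeed, $\EE[(f^{[t]})^2]\le2Mt$, so the second moment of this difference is at most $2M/\eps$.
\end{itemize}
For fixed values of the $b_j$, we have $\sum_jb_jf_j\in(\sum_jb_j)\,C$. Hence, for every $R>0$,
\[
\PP[|\tau|>(R+1)/\eps]\le(3M+1)\eps+\sup_{f\in C}\PP[|f|>R],
\]
and $T$ is bounded.

For $n\ge2$, let $D_n=\conv\{(|f|\wedge t)/\log t:f\in C,\ t\ge n\}$. These sets are bounded in $\lone(\PP)$, because $\EE[|f|\wedge t]\le1+M\log t$. Since $|f|\wedge t=f^{[t]}+2(f^-\wedge t)$, every $\sigma\in D_n$ has the form $\lambda\tau+2\rho$, where $\tau\in T$, $0\le\lambda\le1/\log n$, $\rho\ge0$ and
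\[
\EE[\rho]\le\sup_{t\ge n}\,\sup_{f\in C}\frac{\EE[f^-\wedge t]}{\log t}.
\]
Therefore $\sup_{\sigma\in D_n}\EE[1\wedge\sigma]\to0$. Lemma \ref{lem:switch} yields \eqref{equ:log}, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{A domination principle}

In the rest of the paper, $E$ and $E'$ are reflexive Banach spaces. Condition \eqref{equ:log} involves only the norms of the elements of $C$, so Theorem \ref{thm:main} has the following immediate consequence.

\begin{corollary}
Let $C\subseteq X$ be closed and convexly compact, and let $D\subseteq\lzer(E)$ be closed and convex. If for each $g\in D$ there is $x\in C$ with $|g|\le|x|$, then $D$ is convexly compact.
\end{corollary}

\subsection{Minimizers and saddle points}

Condition \eqref{equ:log} describes exactly the constraint sets on which every lower semicontinuous quasiconvex problem has a solution.

\begin{corollary}
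A non-empty closed convex set $C\subseteq\lzer(E)$ satisfies \eqref{equ:log} if and only if every function $J:C\to\R$ with closed convex lower-contour sets attains its infimum.
\end{corollary}

\begin{proof}
If \eqref{equ:log} holds, then $C$ is convexly compact, and the nested sets $\{J\le\lambda\}$, $\lambda>\inf J$, have a common point. If it fails, then $C$ is not sequentially convexly compact. So there are non-empty closed convex sets $C=F_1\supseteq F_2\supseteq\cdots$ with empty intersection. The function $J(f)=1/\max\{n:f\in F_n\}$ has closed convex lower-contour sets and does not attain its infimum $0$.
\end{proof}

The minimax theorem of \citet{Zit10} for $\lzer_+$ extends in the same way.

\begin{corollary}
Let $C\subseteq\lzer(E)$ and $D\subseteq\lzer(E')$ be non-empty closed convex sets which satisfy \eqref{equ:log}. Let $\Theta:C\times D\to\R$ be concave and upper semicontinuous in the first variable, and convex and lower semicontinuous in the second. Then $\Theta$ has a saddle point.
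\end{corollary}

\begin{proof}
The set $S=C\times D\subseteq\lzer(E\oplus E')$ satisfies \eqref{equ:log} under the probability whose density is proportional to the minimum of the two given densities. So $S$ is convexly compact. We use the excess-demand theorem of \citet[Section 4.4]{Zit10}. It states that if $F:S\times S\to\R$ is concave in the second variable, $F(y,y)\le0$, and the sets $\{x:F(x,y)\le0\}$ are closed and convex, then $F(x_0,\cdot)\le0$ for some $x_0\in S$. Apply it to
\[
F\big((f',g'),(f,g)\big)=\Theta(f,g')-\Theta(f',g).
\]
We obtain $(f_0,g_0)\in S$ with $\Theta(f,g_0)\le\Theta(f_0,g)$ for all $(f,g)\in S$. This pair is a saddle point.
\end{proof}

\end{document}
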